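# A SHORT PROOF OF MODERATE DEVIATIONS FOR THE POISSON–DIRICHLET DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

The Poisson–Dirichlet distribution models ranked allele frequencies in a neutral population with scaled mutation rate $\theta$. Feng and Gao proved that it satisfies a moderate-deviation principle as $\theta$ tends to infinity. In this paper their theorem is derived, for the full range of scales, from one coupling estimate: up to a negligible error, the centered and rescaled frequencies are the running minima of independent Gumbel variables. The rate function then comes from the contraction principle. Short proofs are also given for the GEM distribution and, under a weaker condition on the scale, for the homozygosity.

**1. Introduction.** Let $\mu(du)=u^{-1}e^{-u}\,du$ on $(0,\infty)$. Given $\theta>0$, rank the points of a Poisson process with mean measure $\theta\mu$ as $\sigma_1(\theta)>\sigma_2(\theta)>\cdots$. Their sum $\sigma(\theta)$ has the Gamma$(\theta,1)$ distribution, and the Poisson–Dirichlet distribution PD$(\theta)$ of Kingman [10] is the law of

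$$
\mathbf P(\theta)=(P_1(\theta),P_2(\theta),\ldots),\qquad P_k(\theta)=\frac{\sigma_k(\theta)}{\sigma(\theta)}. \tag{1.1}
$$

Its size-biased version, the GEM distribution, is the law of the sequence

$$
X_k(\theta)=U_k\prod_{j<k}(1-U_j),\qquad k\ge1, \tag{1.2}
$$

where the $U_j$ are independent Beta$(1,\theta)$ variables. For an integer $m\ge2$, the homozygosity of order $m$ is $H_m(\mathbf P(\theta))=\sum_kP_k^m(\theta)$.

Griffiths [8] found the limit law, for large $\theta$, of the sequence $\theta P_k(\theta)-\beta(\theta)$, $k\ge1$, where

$$
\beta(\theta)=\log\theta-\log\log\theta .
$$

Gaussian limits for the homozygosities are obtained in [9], and large deviations in [1]. Feng and Gao [4] treated the intermediate scales. Their moderate-deviation principle (MDP) for PD$(\theta)$, Theorem 5.5 in [4], is a large-deviation principle (LDP) for the sequence $a(\theta)(P_k(\theta)-\beta(\theta)/\theta)$, $k\ge1$. It holds whenever

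$$
a(\theta)\to\infty,\qquad a(\theta)/\theta\to0. \tag{1.3}
$$

Our main purpose is to give a simple proof of this theorem.

The proof in [4] passes through four intermediate MDPs: for the largest Poisson point, the $n$th point, the first $n$ points and the whole sequence. It relies on local estimates of their densities, with positive, zero and negative coordinates treated separately. The normalization in (1.1) is then handled by a comparison lemma together with the LDP and the MDP for $\sigma(\theta)$. At several stages the argument splits into cases according to the relative size of $\theta/a(\theta)$ and $\log\theta$. The later two-parameter version [5] works with the joint density of the frequencies and makes similar case distinctions. We know of no other proof.

Here we construct $\mathbf P(\theta)$, for all $\theta$, from one sequence $G_1,G_2,\ldots$ of independent standard Gumbel variables, and show that

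$$
\theta P_k(\theta)-\beta(\theta)=\min(G_1,\ldots,G_k)+o\bigl(\theta/a(\theta)\bigr) \tag{1.4}
$$

outside events too rare to affect the MDP. This single estimate covers all coordinates, both tails and all scales in (1.3). No joint density is needed, and $\sigma(\theta)$ enters only through Markov's inequality. The only LDP verified by hand is for one fixed random variable divided by a large number.

The ingredients are classical. The representation of ranked Poisson points by arrival times is due to Ferguson and Klass [6]. Inverting the exponential integral is the usual way of finding the centering $\beta(\theta)$; it is applied to the mean of $P_1(\theta)$ in [13]. Linear rate functions are also known in moderate deviations for sample maxima (see [7]). The idea of replacing $\sigma(\theta)$ by $\theta$ through exponential equivalence comes from [4].

Section 2 collects the general tools and proves one elementary lemma. Section 3 deduces the MDP for GEM from it. The main theorem is proved in Section 4, which depends only on Section 2. Section 5 treats the homozygosity. No result of [4] or [5] is used in the proofs. The MDP for the Dirichlet process, also obtained in [4], is not reconsidered.

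**2. Preliminaries.** All limits are taken as $\theta\to\infty$, and the argument $\theta$ is often omitted. The space $\mathbb R^\infty$ has the product topology. Let $b=b(\theta)$ be positive and tend to infinity.

DEFINITION 2.1. (1) A family $\{Y_\theta\}$ of random elements of a Polish space satisfies a LDP with speed $1/b$ and rate function $I$ if $I$ has compact level sets and, for $F$ closed and $O$ open,

$$
\limsup\frac1b\log P(Y_\theta\in F)\le-\inf_FI,\qquad \liminf\frac1b\log P(Y_\theta\in O)\ge-\inf_OI .
$$

(2) A real-valued family $\{R_\theta\}$ is *negligible* if $b^{-1}\log P(|R_\theta|>\delta)\to-\infty$ for every $\delta>0$.

REMARK 2.1. Clearly $R_\theta$ is negligible if, for each $L\ge1$, it tends to zero uniformly on events $A_\theta$ with $P(A_\theta^c)=O(e^{-Lb})$.

We use three textbook facts, all at speed $1/b$.

(a) *Products.* If $Y_\theta\in\mathbb R^\infty$ has independent coordinates, each satisfying a LDP with rate function $J$, then $Y_\theta$ satisfies a LDP with rate function $\sum_kJ(x_k)$. (See [12] or Exercise 4.2.7 in [2] for finite products, and Theorem 4.6.1 in [2] for the passage to $\mathbb R^\infty$.)

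(b) *Contraction.* If $Y_\theta$ satisfies a LDP with rate function $I$ and $\Phi$ is continuous, then $\Phi(Y_\theta)$ satisfies a LDP with rate function $x\mapsto\inf\{I(w):\Phi(w)=x\}$ ([2], Theorem 4.2.1).

(c) *Exponential equivalence.* A LDP on $\mathbb R$ or $\mathbb R^\infty$ is preserved when a negligible term is added to each coordinate ([2], Theorem 4.2.13). On $\mathbb R^\infty$ one uses the metric $\sum_k2^{-k}(|x_k-y_k|\wedge1)$, to which the coordinates beyond the $n$th contribute at most $2^{-n}$.

From now on $W_1,W_2,\ldots$ are independent exponential variables with mean one, and

$$
G_k=-\log W_k,\qquad T_k=W_1+\cdots+W_k,\qquad T_0=0 .
$$

Set $J(x)=x$ for $x\ge0$ and $J(x)=\infty$ for $x<0$.

LEMMA 2.1. *Each of the families $(W_k/b)_{k\ge1}$ and $(G_k/b)_{k\ge1}$ satisfies a LDP on $\mathbb R^\infty$ with speed $1/b$ and rate function $\sum_kJ(x_k)$.*

PROOF. By (a), it is enough to consider $Y=W_1/b$ or $Y=G_1/b$. In both cases, for every $x>0$,

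$$
P(Y\ge x)\sim e^{-bx},\qquad P(Y\le-x)\le\exp(-e^{bx}).
$$

An open set containing $x\ge0$ contains intervals $[y,z)$ with $x<y<z$ and $y$ arbitrarily close to $x$. Since $P(y\le Y<z)\sim e^{-by}$, the lower bound follows. If $F$ is closed and $0<x<\inf_FJ$, then $F$ misses $(-\delta,x)$ for some $\delta>0$. Hence $P(Y\in F)\le(1+o(1))e^{-bx}$, which gives the upper bound. □

**3. Moderate deviations for GEM.** In this section and the next, $a=a(\theta)$ satisfies (1.3) and $b=\theta/a$. Thus

$$
a\to\infty,\qquad b\to\infty,\qquad ab=\theta .
$$

The following result is Theorem 4.1 in [4].

THEOREM 3.1. *The family $a(\theta)(X_1(\theta),X_2(\theta),\ldots)$ satisfies a LDP on $\mathbb R_+^\infty$ with speed $a(\theta)/\theta$ and rate function $\sum_kx_k$.*

PROOF. Take $U_k=1-e^{-W_k/\theta}$ in (1.2). Then $\theta X_k=\int_{T_{k-1}}^{T_k}e^{-t/\theta}\,dt$, so $0\le W_k-\theta X_k\le T_k^2/\theta$. Outside an event of probability at most $ke^{-Lb}$ we have $T_k\le kLb$, and therefore $|aX_k-W_k/b|\le(kL)^2/a\to0$. Lemma 2.1 and (c) give the LDP on $\mathbb R^\infty$, hence on the closed subset $\mathbb R_+^\infty$ in which the family takes its values. □

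**4. Moderate deviations for the Poisson–Dirichlet distribution.** The function $E_1(u)=\mu((u,\infty))$ is a decreasing bijection of $(0,\infty)$ onto itself, and $E_1(u)\sim e^{-u}/u$ as $u\to\infty$. The map $\theta E_1$ carries $\theta\mu$ to Lebesgue measure, and the $T_k$ form a Poisson process of unit rate. By the mapping theorem ([11], Section 2.3), we may therefore define the points in (1.1) by

$$
\theta E_1(\sigma_k)=T_k,\qquad k\ge1. \tag{4.1}
$$

Write $M_k=\min(G_1,\ldots,G_k)$. The next lemma is the precise form of (1.4).

LEMMA 4.1. *For each $k\ge1$, the family $(\theta P_k(\theta)-\beta(\theta)-M_k)/b$ is negligible.*

PROOF. Fix $L\ge1$ and set

$$
A_\theta=\bigl\{e^{-Lb}\le W_j\le Lb\text{ for all }j\le k\bigr\}\cap\Bigl\{\Bigl|\frac\sigma\theta-1\Bigr|\le\frac{L+1}{\sqrt a}\Bigr\}.
$$

Each $W_j$ violates its condition with probability at most $2e^{-Lb}$. So does $\sigma$, for large $\theta$, by Markov's inequality with $t=\pm1/\sqrt a$ in

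$$
Ee^{t(\sigma-\theta)}=\Bigl(\frac{e^{-t}}{1-t}\Bigr)^\theta\le e^{\theta t^2},\qquad|t|\le\tfrac12. \tag{4.2}
$$

Thus $P(A_\theta^c)=O(e^{-Lb})$. The rest of the proof is deterministic, and all estimates are uniform on $A_\theta$.

Let $\zeta=-\log T_k$. Since $T_k$ lies between $\max_{j\le k}W_j$ and $k\max_{j\le k}W_j$,

$$
\zeta=M_k+O(1)=O(b). \tag{4.3}
$$

By (4.1), $E_1(\sigma_k)=e^{-y}$, where

$$
y=\log\theta+\zeta\ge\log\frac{\theta}{kLb}=\log\frac a{kL}\to\infty .
$$

Hence $\sigma_k\to\infty$ and $y=\sigma_k+\log\sigma_k+o(1)$. In particular $\sigma_k/y\to1$, so

$$
\sigma_k=y-\log y+o(1). \tag{4.4}
$$

By the mean value theorem, $|\log y-\log\log\theta|\le|\zeta|/\min(y,\log\theta)=o(b)$. Together with (4.3) and (4.4), this gives

$$
\sigma_k=\beta(\theta)+M_k+o(b).
$$

It follows that $\sigma_k=O(\log\theta+b)$, and so

$$
\frac{|\theta P_k-\sigma_k|}{b}=\frac{\sigma_k}b\Bigl|\frac\theta\sigma-1\Bigr|=O\Bigl(\frac{\log\theta+b}{b\sqrt a}\Bigr)=O\Bigl(\frac{\log\theta}{\sqrt{b\theta}}+\frac1{\sqrt a}\Bigr)\to0 .
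$$

The last two displays and Remark 2.1 prove the lemma. □

We can now prove the main theorem, Theorem 5.5 in [4].

THEOREM 4.1. *For every $a(\theta)$ satisfying (1.3), the family*

$$
a(\theta)\Bigl(P_1(\theta)-\frac{\beta(\theta)}\theta,\;P_2(\theta)-\frac{\beta(\theta)}\theta,\;\ldots\Bigr)
$$

*satisfies a LDP on $\mathbb R^\infty$ with speed $a(\theta)/\theta$ and rate function*

$$
I(x_1,x_2,\ldots)=\begin{cases}\displaystyle\sum_{k=1}^\infty x_k,&x_1\ge x_2\ge\cdots\ge0,\\ \infty,&\text{otherwise.}\end{cases}
$$

PROOF. The $k$th coordinate is $(\theta P_k-\beta(\theta))/b$. By Lemma 4.1 and (c), it may be replaced by $M_k/b$. The sequence $(M_k/b)_{k\ge1}$ is the image of $(G_k/b)_{k\ge1}$ under the continuous map

$$
\Phi(w)=(w_1,\;w_1\wedge w_2,\;w_1\wedge w_2\wedge w_3,\;\ldots).
$$

By Lemma 2.1 and (b), it satisfies a LDP with rate function

$$
x\mapsto\inf\Bigl\{\sum_kw_k:\ w\in\mathbb R_+^\infty,\ \Phi(w)=x\Bigr\}.
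$$

No $w$ is admissible unless $x_1\ge x_2\ge\cdots\ge0$. In that case $w=x$ is admissible, and every admissible $w$ has $w_k\ge x_k$ for all $k$. So the infimum is $I(x)$. □

REMARK 4.1. The same proof gives the MDP of [5] for the two-parameter distribution PD$(\alpha,\theta)$, with $0<\alpha<1$ fixed. Let $\tau/\alpha$ be a Gamma$(\theta/\alpha,1)$ variable independent of the $W_j$, and replace (4.1) by

$$
\frac{\tau}{\Gamma(1-\alpha)}\int_{\sigma_k}^\infty u^{-1-\alpha}e^{-u}\,du=T_k .
$$

By Proposition 21 in [14], $\sigma=\sum_k\sigma_k$ is again Gamma$(\theta,1)$, and $(\sigma_k/\sigma)_{k\ge1}$ has law PD$(\alpha,\theta)$. The bound in (4.2) also holds for $\tau$, so we may add the condition $|\tau/\theta-1|\le(L+1)/\sqrt a$ to $A_\theta$. Then (4.4) becomes

$$
\sigma_k=y-(1+\alpha)\log y-\log\Gamma(1-\alpha)+o(1),
$$

and the remaining steps are unchanged. Thus Theorem 4.1 holds for PD$(\alpha,\theta)$ with $\log\theta-(1+\alpha)\log\log\theta-\log\Gamma(1-\alpha)$ in place of $\beta(\theta)$.

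**5. Moderate deviations for homozygosity.** Fix an integer $m\ge2$. In this section $b=\theta/a^2$, and we assume that

$$
\frac{a(\theta)}{\sqrt\theta}\to0,\qquad\frac{a(\theta)}{\theta^{(m-1)/(2m-1)}}\to\infty. \tag{5.1}
$$

Theorem 6.1 in [4] requires, in place of the second condition, that $\liminf a^{1-\varepsilon}/\theta^{(m-1)/(2m-1)}>0$ for some $0<\varepsilon<1/(2m-1)$. That is more restrictive. Condition (5.1) is the one suggested by the criterion for i.i.d. sums in [3].

As in [4], we truncate the Poisson points and apply Campbell's theorem. The simplification is a truncation level at which dominated convergence applies directly. Two more standard facts are needed.

(d) *Campbell's theorem.* If $g$ is bounded and $\mu$-integrable, then $\log E\exp\sum_kg(\sigma_k)=\theta\int(e^g-1)\,d\mu$ ([11], Section 3.2).

(e) *Gärtner–Ellis theorem.* If $v>0$ and $b^{-1}\log Ee^{\lambda bY_\theta}\to v\lambda^2/2$ for all real $\lambda$, then $Y_\theta$ satisfies a LDP with speed $1/b$ and rate function $z^2/(2v)$ ([2], Theorem 2.3.6).

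For a $\mu$-integrable function $f$, set

$$
S_f=a\Bigl(\frac1\theta\sum_kf(\sigma_k)-\int f\,d\mu\Bigr).
$$

LEMMA 5.1. *Let $f(u)=su+tu^m$ with $(s,t)\ne(0,0)$. Then $S_f$ satisfies a LDP with speed $1/b$ and rate function $z^2/(2\int f^2\,d\mu)$.*

PROOF. Condition (5.1) says that $b\to\infty$ and $b=o(a^{1/(m-1)})$. Let $r$ be the geometric mean of $b$ and $a^{1/(m-1)}$. Then

$$
r/b\to\infty,\qquad r^{m-1}/a\to0,\qquad r\ge\theta^{1/(4m-2)}\ \text{ for large }\theta. \tag{5.2}
$$

Put $g=f\mathbf 1_{(0,r]}$ and fix $\lambda\in\mathbb R$. By (d),

$$
\frac1b\log Ee^{\lambda bS_g}=\int_0^ra^2\Bigl(e^{\lambda f/a}-1-\frac{\lambda f}a\Bigr)\,d\mu .
$$

For large $\theta$, (5.2) gives $|\lambda f(u)|/a\le u/2$ on $(0,r]$. The integrand is then bounded by the $\mu$-integrable function $\lambda^2f^2(u)e^{u/2}$, so the integral tends to $\frac12\lambda^2\int f^2\,d\mu$. By (e), $S_g$ satisfies the stated LDP.

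By (5.2) again, $P(\sigma_1>r)\le\theta E_1(r)\le\theta e^{-r}=O(e^{-Lb})$ for every $L$, while on $\{\sigma_1\le r\}$ we have $S_g-S_f=a\int_r^\infty f\,d\mu\to0$. The lemma follows from Remark 2.1 and (c). □

THEOREM 5.1. *Under (5.1), the family $a(\theta)\bigl(\frac{\theta^{m-1}}{\Gamma(m)}H_m(\mathbf P(\theta))-1\bigr)$ satisfies a LDP with speed $a^2(\theta)/\theta$ and rate function*

$$
\frac{z^2}{2\bigl(\Gamma(2m)/\Gamma(m)^2-m^2\bigr)}.
$$

PROOF. Take $f(u)=u^m/\Gamma(m)-mu$ and $h(u)=u$. Since $\int u^j\,d\mu=\Gamma(j)$, we have $\int f^2\,d\mu=\Gamma(2m)/\Gamma(m)^2-m^2$ and

$$
\frac{\theta^{m-1}}{\Gamma(m)}H_m(\mathbf P(\theta))=\frac{1+(S_f+mS_h)/a}{(1+S_h/a)^m}. \tag{5.3}
$$

Given $L$, Lemma 5.1 provides a constant $K$ such that $|S_f|\le K$ and $|S_h|\le K$ outside an event of probability $O(e^{-Lb})$. When these bounds hold, (5.3) equals $1+S_f/a+O(a^{-2})$ uniformly. So the family in the theorem differs from $S_f$ by a negligible term, and the result follows from Lemma 5.1 and (c). □
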